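\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
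\title[Ordinary eigenforms of weight less than $p$]{Ordinary eigenforms of level one and weight less than $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a large prime. We show that a proportion at least $1/4-o(1)$ of the even weights $k<p$ contain a $p$-ordinary cuspidal eigenform of level 1, and that a positive proportion contain at least $p^{1/10}$ such forms which are pairwise incongruent modulo $p$.

As a consequence, there are more than $p^{11/10}$ Hida families of tame level 1 with distinct residual representations.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\textbf{Context.} Let $p\geq 5$ be a prime, and fix a prime $\p$ of $\overline{\Z}$ above it. A normalised cuspidal eigenform $f=\sum a_n(f)q^n$ of level 1 is called \emph{ordinary} if $a_p(f)\notin\p$. One expects this to be the usual state of affairs. There are two ways to test the expectation.

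The first is to fix $f$ and vary $p$ (see \cite{Gou97}). For the discriminant form, a recent preprint \cite{Disc26} shows that the ordinary primes have positive lower density.

The second, which is our subject, is to fix $p$ and vary $f$. By Hida's theory \cite{Hid86}, the number of ordinary eigenforms of weight $k\geq4$ depends only on $k$ modulo $p-1$, so the essential range is $k\leq p+1$. For even $k$ with $4\leq k\leq p-1$, we define
\[
e_p(k)=\#\{\rhobar_f : f \text{ is ordinary, of level 1 and weight } k\},
\]
where $\rhobar_f:G_\Q\to\GL_2(\Fbar)$ is the semisimple residual representation of $f$, taken up to isomorphism. There are $p^2/48+O(p)$ eigenforms in this range of weights. Khare \cite[\S 8]{Kha07} asked whether the resulting upper bound for the number of odd irreducible 2-dimensional mod $p$ representations unramified outside $p$ is asymptotically sharp, and Centeleghe conjectured that it is (see \cite{Cen11}). Non-ordinary forms come in pairs whose residual representations are twists of each other, so this conjecture predicts that
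\[
\sum_k e_p(k)\sim p^2/48.
\]
The computations of Centeleghe \cite{Cen11} and of Citro--Ghitza \cite{CG13}, for $p<2000$, strongly support this prediction.

The known lower bounds are much weaker. An argument of Serre, reported in \cite{Kha07,Cen11}, gives $\gg p$ systems of eigenvalues up to twist, without regard to ordinarity. Ordinary forms can be found in a few special weights: the weights $k$ for which $p$ divides the Bernoulli number $B_k$, the weight $(p+1)/2$ of the dihedral forms, and the weights $p-1$, $p-3$, $p-5$, $p-7$, $p-11$. In the last five weights every cuspidal eigenform is ordinary, because a non-ordinary form of weight $k$ has a cuspidal twist of weight $p+3-k$ \cite[\S 3]{Edi92}. Comparing dimensions in weights $k$ and $p+3-k$ does not produce ordinary forms in general, since many forms of weight $k$ might be congruent to one another. As far as we know, it has been open whether a positive proportion of the weights contain any ordinary cusp form, and whether $\sum_k e_p(k)$ grows faster than $p$.

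\textbf{Results of this paper.} We answer both questions affirmatively, with no exceptional set of primes.

\begin{introthm}\label{thmA}
Fix a real number $\delta$ with $0\leq\delta<2/19$. As $p\to\infty$, the proportion of even weights $4\leq k\leq p-1$ such that $e_p(k)\geq p^\delta$ is at least
\[
\frac{2-19\delta}{8}-o(1).
\]
\end{introthm}

Almost all of the representations so obtained have large image:

\begin{introthm}\label{thmB}
Theorem \ref{thmA} remains true if one counts only those $\rhobar_f$ whose image contains a conjugate of $\SL_2(\F_p)$. In particular, for any $\eps>0$ and all sufficiently large $p$, the ordinary eigenforms of level 1 and weight less than $p$ give rise to at least $p^{21/19-\eps}$ pairwise non-isomorphic representations with this property.
\end{introthm}

This has the following consequence for $p$-adic families.

\begin{introcor}\label{corC}
As $p\to\infty$, a proportion at least $1/4-o(1)$ of the even components of $p$-adic weight space support a cuspidal Hida family of tame level 1 without complex multiplication. For any $\eps>0$ and all sufficiently large $p$, there are at least $p^{21/19-\eps}$ such families with pairwise non-isomorphic residual representations.
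\end{introcor}

These results fall well short of the conjectured asymptotic $p^2/48$, which we do not prove.

\textbf{Strategy.} Consider the matrix whose $(m,n)$ entry is the trace of $T_pT_mT_n$ in weight $k$. Modulo $\p$, the factor $T_p$ removes the non-ordinary forms, and congruent forms contribute proportional matrices of rank at most 1. Its rank modulo $\p$ is therefore at most $e_p(k)$.

The entries of this matrix are very large, but the Eichler--Selberg formula shows that, up to a sign and an Eisenstein term, they are congruent to much smaller algebraic numbers. These are built from the sums
\[
F_\chi(N)=\sum_{t\geq1}H(4pN-t^2)\chi(t),
\]
where $H$ is the Hurwitz class number and $\chi$ is the $(k-2)$\textsuperscript{th} power of the Teichm\"uller character. We thus obtain a matrix $A_\chi$ over a cyclotomic field in which $p$ splits completely. Its Galois conjugates are the matrices attached to other weights, so that information about one weight can be transported to many others. If $e_p(k)$ were small for most $k$, then the norm of a non-zero minor of $A_\chi$ would be divisible by a power of $p$ exceeding its absolute value. There is room for this argument because $F_\chi(N)$ typically has size $(pN)^{3/4}$, which is less than $p$ when $N$ is small.

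The main difficulty is to find a large non-zero minor in characteristic 0. The trace formula for $T_{pN}$ has no identity term, so $A_\chi$ has no dominant diagonal. We exploit instead the bias of $H(D)$ according to the value of the Legendre symbol $(-D/r)$, for small primes $r$. Each Dirichlet character $\psi$ modulo $r$ gives a linear combination of the columns of $A_\chi$ which is approximately proportional to the vector $(\overline{\psi}(m))_m$. The large sieve then shows that these combinations span a large space.

Several of the ingredients have antecedents. The trace formula was studied $p$-adically by Koike \cite{Koi75}, and Centeleghe \cite{Cen11} uses discriminants of Hecke algebras to count systems of eigenvalues modulo $p$. Our norm argument is modelled on the classical one which bounds $p$-adic invariants of $\Q(\zeta_p)$ by the size of the relative class number (see e.g.\ \cite{Met74}). The idea of averaging class numbers by opening Zagier's Dirichlet series \cite{Zag77} into exponential sums appears in work on the prime geodesic theorem, for example \cite{SY13}.

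\textbf{Organization of this paper.} In \S\ref{sec:trace} we define $A_\chi$ and bound its rank modulo $\p$. In \S\ref{sec:class} we evaluate sums of class numbers over short arithmetic progressions of large modulus, and in \S\ref{sec:rank} we deduce a lower bound for the rank of $A_\chi$ over $\C$. The two ranks are compared in \S\ref{sec:norm}, which completes the proof of Theorem \ref{thmA}. Theorem \ref{thmB} and Corollary \ref{corC} are proved in \S\ref{sec:image}.

\textbf{Notation.} We regard $\overline{\Q}$ as a subfield of $\C$, and write $\cB_k$ for the set of normalised cuspidal eigenforms of level 1 and weight $k$. Two forms in $\cB_k$ have isomorphic residual representations exactly when their coefficients $a_n$, $p\nmid n$, are congruent modulo $\p$.

We write $\omega$ for the Dirichlet character modulo $p$ with $\omega(t)\equiv t \bmod \p$, and $\cX$ for the set of non-trivial even characters modulo $p$. The map $k\mapsto\omega^{k-2}$ is a bijection from the set of even weights $4\leq k\leq p-1$ to $\cX$; we denote its inverse by $\chi\mapsto k_\chi$. The symbol $\Av$ denotes the average over $\chi\in\cX$. By orthogonality, any function $z$ on $\F_p^\times/\{\pm1\}$ satisfies
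\begin{equation}\label{eq:orth}\tag{$*$}
\Av\Big|\sum_t z(t)\chi(t)\Big|^2\leq 2\sum_t|z(t)|^2 .
\end{equation}
We apply this most often to functions of an integer $1\leq t<p/2$.

For $D>0$, the Hurwitz class number $H(D)$ lies in $\frac16\Z$ and satisfies $H(D)\ll D^{1/2+\eps}$. We set $H(D)=0$ for $D<0$; the value $D=0$ will not occur. We write $\ee(x)=e^{2\pi i x}$ and $x_+=\max(x,0)$. A starred sum runs over invertible residue classes. The letter $\eps$ denotes an arbitrarily small positive number, not always the same one. Implied constants may depend on $\eps$ and on the numbers $\delta,\eta$ fixed below, but on nothing else.

\section{The trace formula modulo $p$}\label{sec:trace}

The following data, to which we refer as the ``standing choices'', are fixed until the end of \S\ref{sec:norm}.
\begin{itemize}
\item Real numbers $0\leq\delta<2/19$ and $0<\eta\leq 1/1000$, and a prime $p$ which is sufficiently large in terms of them.
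\item The parameters $K=p^\eta$, $R=p^{\delta/2}K$ and $Y=R^3K$.
\item The set $\cR$ of primes in $(R,2R]$.
\item A real number $M\in[R^2K,2R^2K]$ such that the set $\cM$ of primes in $(M,M+R^2]$ has cardinality $\gg R^2/\log p$. This exists by Chebyshev's estimates and the pigeonhole principle.
\item The parameter $W=(4pMY)^{1/2}$.
\end{itemize}
We have
\begin{equation}\label{eq:W}
W^2\asymp pR^5K^2=p^{1+5\delta/2+7\eta},
\end{equation}
so that $p^{1/2}\leq W\leq p^{2/3}$. Each $m\in\cM$ satisfies $m>2R$, $mY<p/16$ and
\begin{equation}\label{eq:Wm}
W^2\leq 4pmY\leq(1+K^{-1})W^2 .
\end{equation}

For $\chi\in\cX$ and $1\leq N<p$, let $F_\chi(N)=\sum_{t\geq1}H(4pN-t^2)\chi(t)$. We define a matrix $A_\chi$, with rows indexed by $m\in\cM$ and columns indexed by the integers $1\leq n\leq Y$, by the formula
\[
A_\chi(m,n)=F_\chi(mn)+m\chi(m)F_\chi(n/m).
\]
The second term is omitted if $m\nmid n$. The entries of $6A_\chi$ lie in $\Z[\chi]$, and $\sigma(A_\chi)=A_{\sigma\circ\chi}$ for every $\sigma\in G_\Q$.

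\begin{proposition}\label{prop:modp}
For each $\chi\in\cX$, the reduction of $A_\chi$ modulo $\p$ has rank at most $e_p(k_\chi)+1$.
\end{proposition}

\begin{proof}
Let $k=k_\chi$ and $1\leq N<p$. Since $pN$ is not a square, the Eichler--Selberg trace formula \cite{Zag76} reads
\[
\sum_{f\in\cB_k}a_{pN}(f)=-\frac12\sum_{t^2<4pN}P_k(t,pN)H(4pN-t^2)-\frac12\sum_{dd'=pN}\min(d,d')^{k-1},
\]
where $P_k(t,n)$ is the coefficient of $x^{k-2}$ in $(1-tx+nx^2)^{-1}$. We have $P_k(t,pN)\equiv t^{k-2}\equiv\chi(t)\bmod\p$, including when $p\mid t$. In each factorisation $pN=dd'$ the smaller factor is the one prime to $p$. It follows that
\[
-F_\chi(N)\equiv\sigma_{k-1}(N)+\sum_{f\in\cB_k}a_p(f)a_N(f) \mod \p .
\]
For prime $m$, we have $a_m(f)a_n(f)=a_{mn}(f)+m^{k-1}a_{n/m}(f)$, and $\sigma_{k-1}$ satisfies the same relation. As $m^{k-1}\equiv m\chi(m)$, we obtain
\[
-A_\chi(m,n)\equiv\sigma_{k-1}(m)\sigma_{k-1}(n)+\sum_{f\in\cB_k}a_p(f)a_m(f)a_n(f)\mod\p .
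\]
Only ordinary forms contribute to the sum. Since $m$ and $n$ are prime to $p$, the forms with a given residual representation together contribute a matrix of rank at most 1.
\end{proof}

We also record the size of the entries.

\begin{lemma}\label{lem:size}
\begin{enumerate}
\item If $1\leq N<p/16$, then $\Av|F_\chi(N)|^2\ll p^\eps(pN)^{3/2}$.
\item If $m\in\cM$ and $n\leq Y$, then $\Av|A_\chi(m,n)|^2\ll p^\eps W^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum defining $F_\chi(N)$ is supported on $t<2\sqrt{pN}<p/2$, so the first part follows from \eqref{eq:orth}. The second follows from the first, because $m^2(pn/m)^{3/2}\leq(pmn)^{3/2}\ll W^3$.
\end{proof}

\section{Class numbers in short progressions}\label{sec:class}

In this section we evaluate $\sum_{n\leq Y}\psi(n)H(4pmn-t^2)$, where $\psi$ is a character of small prime modulus. The progression is very short compared with its modulus $4pm$, and our evaluation holds in mean square over $t$.

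We first expand $H$ in terms of the sums
\[
\gamma_c(t,N)=\frac1c\sideset{}{^*}\sum_{h \bmod c}\ \sum_{x\bmod c}\ee\Big(\frac{h(x^2-tx+N)}{c}\Big)\qquad(c\geq1).
\]
These depend only on $t$ and $N$ modulo $c$, and $|\gamma_c|\leq c$. Orthogonality of additive characters gives
\begin{equation}\label{eq:roots}
\sum_{c\mid a}\gamma_c(t,N)=\#\{x\bmod a: x^2-tx+N\equiv0\bmod a\}.
\end{equation}
Consequently $\gamma_c$ is multiplicative in $c$, and for an odd prime $r$ we have $\gamma_r(t,N)=\big(\frac{t^2-4N}{r}\big)$.

\begin{lemma}\label{lem:expansion}
There is a non-decreasing Lipschitz function $G:[0,\infty)\to[0,\infty)$ with the following properties:
\begin{enumerate}
\item $G(0)=0$, and $G(y)\ll e^{-\pi/y^2}$ for $0<y\leq1$.
\item $G(y)=\frac{\pi}{6}y+O(\sqrt{y})$ for all $y\geq0$.
\item For all integers $t,N$ with $t^2\neq4N$,
\[
H(4N-t^2)=\sum_{c\geq1}\gamma_c(t,N)\,G\big((4N-t^2)_+^{1/2}/c\big).
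\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume in the third part that $D=4N-t^2>0$. Let $n(a)$ be the number of $b \bmod 2a$ with $b^2\equiv-D\bmod 4a$, and set
\[
L(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{a\geq1}n(a)a^{-s}.
\]
We use the following facts from \cite[Proposition 3]{Zag77} and Dirichlet's class number formula. The series $L(s)$ is the $L$-function of $\Q(\sqrt{-D})$'s quadratic character times a finite Dirichlet polynomial. The function $\Lambda(s)=(D/\pi)^{s/2}\Gamma(\frac{s+1}{2})L(s)$ is entire and satisfies $\Lambda(s)=\Lambda(1-s)$. Finally, $H(D)=\sqrt{D}L(1)/\pi=\Lambda(1)/\sqrt{\pi}$.

The substitution $b=2x-t$ identifies $n(a)$ with the right-hand side of \eqref{eq:roots}, so $L(s)=\zeta(2s)\sum_c\gamma_c(t,N)c^{-s}$. Shifting the contour and applying the functional equation gives
\[
\Lambda(1)=\frac1{2\pi i}\int_{(3)}\Lambda(s)\Big(\frac1{s-1}+\frac1s\Big)ds .
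\]
We integrate term by term, using that $\Gamma(\frac{s+1}2)$ is the Mellin transform of $2xe^{-x^2}$. This proves the third part with
\[
G(y)=\sum_{j\geq1}g(y/j^2),\qquad g(y)=\frac{y}{\pi}e^{-\pi/y^2}+\erfc(\sqrt{\pi}/y),\qquad g(0)=0.
\]
The derivative $g'(y)=(\pi^{-1}+4y^{-2})e^{-\pi/y^2}$ is positive and bounded, so $G$ is non-decreasing and Lipschitz. Moreover $g(y)\ll e^{-\pi/y^2}$ for $y\leq1$, and $g(y)=y/\pi+O(\min(1,y))$ for all $y$. Summing over $j$ gives the first two parts.
\end{proof}

Let $\nu(c)$ be the largest number of square roots of a residue class modulo $c$. If $d^2$ is the largest square dividing $c$, then $\nu(c)\ll c^\eps d$, as one checks on prime powers. Hence
\begin{equation}\label{eq:nu}
\sum_{c\leq p}\nu(c)^{1/2}c^{-1}\ll p^\eps .
\end{equation}

\begin{lemma}\label{lem:meansquare}
Let $c,L\geq1$ and $N_0,q$ be integers such that $c\nmid q$. Then
\[
\frac1c\sum_{t\bmod c}\Big|\sum_{0\leq j<L}\gamma_c(t,N_0+jq)\Big|^2\ll\nu(c)L .
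\]
\end{lemma}

\begin{proof}
Let $a_h=\sum_{0\leq j<L}\ee(h(N_0+jq)/c)$, and write $\bar h$ for the inverse of $h$ modulo $c$. After the substitution $y=hx$, the inner sum becomes
\[
\frac1c\sum_{y\bmod c}\ee(-ty/c)\sideset{}{^*}\sum_{h\bmod c}a_h\,\ee(\bar hy^2/c).
\]
By two applications of Parseval's identity, the expression to be bounded equals
\[
\frac1{c^2}\sum_{y\bmod c}\Big|\sideset{}{^*}\sum_{h}a_h\,\ee(\bar hy^2/c)\Big|^2
\leq\frac{\nu(c)}{c^2}\sum_{z\bmod c}\Big|\sideset{}{^*}\sum_{h}a_h\,\ee(\bar hz/c)\Big|^2
=\frac{\nu(c)}{c}\sideset{}{^*}\sum_h|a_h|^2 .
\]
Let $c'=c/\gcd(c,q)>1$. As $h$ runs over the invertible classes modulo $c$, the number $hq/c$ modulo 1 runs over non-zero multiples of $1/c'$, taking each value at most $c/c'$ times. Summing the geometric series $a_h$, we find
\[
\frac1c\sideset{}{^*}\sum_h|a_h|^2\ll\frac1{c'}\sum_{1\leq i\leq c'/2}\min(L,c'/i)^2\leq\int_0^\infty\min(L,1/x)^2dx=2L. \qedhere
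\]
\end{proof}

For $r\in\cR$, let $\Psi_r$ be the set of the $r-3$ characters $\psi$ modulo $r$ with $\psi^2\neq1$. For $\psi\in\Psi_r$ we set
\[
\kappa_\psi=\frac{\pi YW}{9r^2}\,\overline{\psi}(4p)\sum_{x\bmod r}\psi(x)\Big(\frac{1-x}{r}\Big).
\]
The Jacobi sum has absolute value $\sqrt r$, so $|\kappa_\psi|\asymp YWr^{-3/2}$. We write $\phi(x)=(1-x^2)_+^{3/2}$. For a function $z$ of the integer $1\leq t\leq2W$, we write $\|z\|^2=\sum_t|z(t)|^2$.

\begin{proposition}\label{prop:class}
Let $m\in\cM$ and $r\in\cR$. For $\psi\in\Psi_r$ and $1\leq t\leq2W$, define $E_{m,\psi}(t)$ by the equation
\[
\kappa_\psi^{-1}\sum_{n\leq Y}\psi(n)H(4pmn-t^2)=\overline{\psi}(m)\psi(t)^2\phi(t/W)+E_{m,\psi}(t).
\]
Then $\sum_{\psi\in\Psi_r}\|E_{m,\psi}\|^2\ll p^\eps rW/K$.
\end{proposition}

\begin{proof}
Fix $1\leq b<r$. Let $n_j=b+jr$ ($0\leq j<L$) be the positive integers up to $Y$ which are congruent to $b$, so that $L\asymp Y/r$. Put $y_j=(4pmn_j-t^2)_+^{1/2}$ and $y_{-1}=0$; then $y_j\leq\sqrt2W$ by \eqref{eq:Wm}. By Lemma \ref{lem:expansion},
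\[
Z_b(t):=\sum_jH(4pmn_j-t^2)=\sum_{c\geq1}Z_{b,c}(t),\quad\text{where }\ Z_{b,c}(t)=\sum_j\gamma_c(t,pmn_j)G(y_j/c).
\]
The terms with $c>W\log p$ contribute $O(1)$, by the first part of that lemma.

We next treat the terms with $c\leq W\log p$ and $c\nmid mr$. Since $c<p$, we have $c\nmid pmr$. Summation by parts gives
\[
Z_{b,c}(t)=\sum_{0\leq i<L}\big(G(y_i/c)-G(y_{i-1}/c)\big)\sum_{i\leq j<L}\gamma_c(t,pmn_j).
\]
The differences $y_i^2-y_{i-1}^2$ lie in $[0,4pmr]$, and equal $4pmr$ as soon as $y_{i-1}>0$. The $l$\textsuperscript{th} non-zero difference $y_i-y_{i-1}$ is therefore $O((pmr/l)^{1/2})$. Hence, uniformly in $t$,
\[
\sum_i(y_i-y_{i-1})^2\ll pmr\log p\ll W^2L^{-1}\log p .
\]
As $G$ is Lipschitz, the Cauchy--Schwarz inequality gives
\[
|Z_{b,c}(t)|^2\ll\frac{W^2\log p}{c^2L}\sum_{0\leq i<L}\Big|\sum_{i\leq j<L}\gamma_c(t,pmn_j)\Big|^2 .
\]
We sum over $t\leq2W$ and apply Lemma \ref{lem:meansquare} with $q=pmr$. The sum over $t$ of each term on the right is $O((W+c)\nu(c)L)$, so
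\[
\|Z_{b,c}\|^2\ll c^{-2}\nu(c)W^3L(\log p)^2 .
\]
By the triangle inequality and \eqref{eq:nu}, the sum of all these $Z_{b,c}$ has squared norm
\[
\ll p^\eps W^3L\ll p^\eps W^3Y^2r^{-4}K^{-1},
\]
where the last step uses $Y\asymp r^3K$.

There remain the four terms $c\in\{1,m,r,mr\}$. For these, $\gamma_c(t,pmn_j)=\gamma_c(t,pmb)$ has absolute value at most 1, and it is independent of $b$ if $c\in\{1,m\}$. By monotonicity,
\[
\sum_jG(y_j/c)=\frac{I_c(t)}{r}+O(W),\quad\text{where }\ I_c(t)=\int_0^YG\big((4pmx-t^2)_+^{1/2}/c\big)dx .
\]
We have $W\ll YWr^{-2}K^{-1}$, and $I_{mr}(t)/r\ll YWr^{-2}m^{-1}\leq YWr^{-2}K^{-1}$. To compute $I_r$, let $W_m=(4pmY)^{1/2}$. Then
\[
\int_0^Y(4pmx-t^2)_+^{1/2}dx=\tfrac23YW_m\phi(t/W_m)=\tfrac23YW\big(\phi(t/W)+O(K^{-1})\big),
\]
by \eqref{eq:Wm} and because $\phi$ is Lipschitz. Since $W/r\geq K^2$, the second part of Lemma \ref{lem:expansion} now gives
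\[
I_r(t)=\frac{\pi YW}{9r}\big(\phi(t/W)+O(K^{-1})\big).
\]

Collecting these estimates, we can write
\[
Z_b(t)=\alpha(t)+\frac{\pi YW}{9r^2}\phi(t/W)\Big(\frac{t^2-4pmb}{r}\Big)+E_b(t),
\]
where $\alpha$ is independent of $b$ and $\|E_b\|^2\ll p^\eps W^3Y^2r^{-4}K^{-1}$. Multiply by $\psi(b)$ and sum over $b$. The term $\alpha$ disappears. In the second term we use
\[
\sum_{b\bmod r}\psi(b)\Big(\frac{t^2-4pmb}{r}\Big)=\psi(t)^2\,\overline{\psi}(4pm)\sum_{x\bmod r}\psi(x)\Big(\frac{1-x}{r}\Big).
\]
If $r\nmid t$, this follows on substituting $4pmb=t^2x$. If $r\mid t$, both sides vanish, because $\psi$ is not quadratic. Thus $\kappa_\psi E_{m,\psi}=\sum_b\psi(b)E_b$, and orthogonality of the characters $\psi$ gives
\[
\sum_{\psi\in\Psi_r}\|E_{m,\psi}\|^2\ll\frac{r^3}{Y^2W^2}\cdot r\sum_b\|E_b\|^2\ll\frac{p^\eps rW}{K}. \qedhere
\]
\end{proof}

\section{The rank in characteristic 0}\label{sec:rank}

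The goal of this section is the following lower bound.

\begin{proposition}\label{prop:rank}
For all but $o(p)$ of the characters $\chi\in\cX$, the complex matrix $A_\chi$ has rank at least $R^2/K$.
\end{proposition}

Let $\Psi=\bigsqcup_{r\in\cR}\Psi_r$, so that $|\Psi|\asymp R^2/\log p$. We define an $\cM\times\Psi$ matrix $B_\chi$ by
\[
B_\chi(m,\psi)=W^{-1/2}\kappa_\psi^{-1}\sum_{n\leq Y}\psi(n)A_\chi(m,n).
\]
Its columns lie in the column space of $A_\chi$, so it suffices to bound its rank from below.

The Fourier transform of $\phi$ is $\widehat\phi(y)=3\pi J_2(2\pi y)/(2\pi y)^2$, where $J_2$ is the Bessel function. It is real and even, is positive at 0, and is $O((1+|y|)^{-5/2})$. For $r\in\cR$, set
\[
U_r=pr/W\asymp p^{1/2}R^{-3/2}K^{-1},\qquad v_r(n)=\widehat\phi(n/U_r).
\]
We note that $U_r\geq p^{1/3}$ and $\sum_{n\geq1}v_r(n)^2\ll U_r$. For any character $\psi$ modulo $r$, we define
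\[
D(\chi,\psi)=U_r^{-1/2}\sum_{n\leq\sqrt p/2}\overline{\chi}(n)\overline{\psi}(n)^2v_r(n).
\]

\begin{lemma}\label{lem:approx}
There are complex numbers $\theta(\chi,\psi)$ of absolute value 1 such that
\[
B_\chi(m,\psi)=\overline{\psi}(m)\theta(\chi,\psi)D(\chi,\psi)+E_\chi(m,\psi),
\]
where $\Av\sum_{m,\psi}|E_\chi(m,\psi)|^2\ll p^\eps|\cM||\Psi|/K$.
\end{lemma}

\begin{proof}
Let $\psi\in\Psi_r$ and $\xi=\chi\psi^2$. By \eqref{eq:Wm}, only $t\leq2W$ occur in the sums $F_\chi(mn)$. The definitions therefore give
\[
W^{1/2}B_\chi(m,\psi)=\overline{\psi}(m)\sum_{t\geq1}\xi(t)\phi(t/W)+\sum_{t\leq2W}\chi(t)E_{m,\psi}(t)+\frac{m\chi(m)}{\kappa_\psi}\sum_{n\leq Y/m}\psi(mn)F_\chi(n).
\]
The second term makes an acceptable contribution to $E_\chi$, by \eqref{eq:orth} and Proposition \ref{prop:class}. So does the third: by the triangle inequality and Lemma \ref{lem:size}, its mean square over $\chi$ is
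\[
\ll p^\eps|\kappa_\psi|^{-2}Y^2(pY/m)^{3/2}\ll p^\eps W(r/m)^3\ll p^\eps W/K .
\]

The character $\xi$ is even and primitive modulo $pr$. Writing $\tau(\xi)$ for its Gauss sum, Poisson summation gives
\[
W^{-1/2}\sum_{t\geq1}\xi(t)\phi(t/W)=\frac{\tau(\xi)}{\sqrt{pr}}\,U_r^{-1/2}\sum_{n\geq1}\overline{\xi}(n)v_r(n).
\]
We take $\theta(\chi,\psi)=\tau(\xi)/\sqrt{pr}$. By \eqref{eq:orth}, the part of the right-hand side with $\sqrt p/2<n<p/2$ has mean square $\ll(U_r/\sqrt p)^4\ll K^{-1}$. The part with $n>p/2$ is $\ll U_r^2p^{-3/2}\ll p^{-1/2}$. Both are acceptable.
\end{proof}

\begin{lemma}\label{lem:moments}
For all but $o(p)$ of the characters $\chi\in\cX$, we have
\[
\sum_{\psi\in\Psi}|D(\chi,\psi)|^2\asymp|\Psi|\qquad\text{and}\qquad\sum_{\psi\in\Psi}|D(\chi,\psi)|^4\leq K^{1/4}|\Psi| .
\]
\end{lemma}

\begin{proof}
The square $D(\chi,\psi)^2$ is a character sum of length at most $p/4$. By \eqref{eq:orth}, the Cauchy--Schwarz inequality and the divisor bound,
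\[
\Av|D(\chi,\psi)|^4\ll p^\eps U_r^{-2}\Big(\sum_nv_r(n)^2\Big)^2\ll p^\eps .
\]
The second assertion follows by Markov's inequality.

For the first, fix $r\in\cR$ and sum over \emph{all} characters $\psi$ modulo $r$. This selects the pairs of integers $n,n'\leq\sqrt p/2$, prime to $r$, with $n\equiv\pm n'\bmod r$. We obtain
\[
\sum_{\psi\bmod r}|D(\chi,\psi)|^2=(r-1)\big(V_r+\Theta_r(\chi)\big),
\]
where $V_r$ comes from the pairs with $n=n'$ and $\Theta_r(\chi)$ from the others. The number $V_r$ is independent of $\chi$, and $V_r\asymp1$ because $\widehat\phi(0)>0$.

In $\Theta_r(\chi)$ we write $n=ua$ and $n'=ub$ with $a,b$ coprime. Then
\[
\Theta_r(\chi)=\sum_{a,b}\beta(a,b)\overline{\chi}(a)\chi(b),
\]
where the sum runs over coprime $a\neq b$, both at most $\sqrt p/2$, with $a\equiv\pm b\bmod r$. The coefficients are independent of $\chi$ and satisfy
\[
|\beta(a,b)|\leq U_r^{-1}\sum_{u\geq1}|v_r(ua)v_r(ub)|\ll\max(a,b)^{-1}.
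\]
The fractions $b/a$ are distinct in $\F_p^\times/\{\pm1\}$, since a congruence $ab'\equiv\pm a'b\bmod p$ between integers in $[1,p/4]$ forces $ab'=a'b$. For given $a$, there are at most $3a/r$ positive integers $b<a$ with $b\equiv\pm a\bmod r$. Hence \eqref{eq:orth} gives $\Av|\Theta_r(\chi)|^2\ll r^{-1}\log p$.

Each of the two characters with $\psi^2=1$ satisfies $\Av|D(\chi,\psi)|^2\ll1$. Removing them and summing over $r$, we find
\[
\Av\Big|\sum_{\psi\in\Psi}|D(\chi,\psi)|^2-\sum_{r\in\cR}(r-1)V_r\Big|\ll\sum_{r\in\cR}(r\log p)^{1/2}=o(|\Psi|).
\]
As $\sum_r(r-1)V_r\asymp|\Psi|$, Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
After discarding $o(p)$ characters, we may assume that $\chi$ satisfies the conclusions of Lemma \ref{lem:moments} and, by Lemma \ref{lem:approx}, that
\[
\sum_{m,\psi}|E_\chi(m,\psi)|^2\leq K^{-1/2}|\cM||\Psi| .
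\]
The Hilbert--Schmidt norm of $B_\chi$ then satisfies $\|B_\chi\|_{\mathrm{HS}}^2\ll|\cM||\Psi|$. By H\"older's inequality,
\[
\sum_\psi|D(\chi,\psi)|\geq\Big(\sum_\psi|D(\chi,\psi)|^2\Big)^{3/2}\Big(\sum_\psi|D(\chi,\psi)|^4\Big)^{-1/2}\gg K^{-1/8}|\Psi| .
\]
Choose $u_\psi$ of absolute value 1 such that $\theta(\chi,\psi)D(\chi,\psi)=u_\psi|D(\chi,\psi)|$, and let $C$ be the $\cM\times\Psi$ matrix with entries $\overline{\psi}(m)u_\psi$. These entries have absolute value 1, because $m>2R$ is prime. Therefore
\[
|\operatorname{tr}(C^*B_\chi)|\geq|\cM|\sum_\psi|D(\chi,\psi)|-K^{-1/4}|\cM||\Psi|\gg K^{-1/8}|\cM||\Psi| .
\]

The large sieve \cite[\S 27]{Dav00} states that for any complex numbers $x_m$ supported on an interval of $N$ integers,
\[
\sum_{q\leq Q}\ \sum_{\substack{\psi\bmod q\\ \text{primitive}}}\Big|\sum_mx_m\psi(m)\Big|^2\ll(N+Q^2)\sum_m|x_m|^2 .
\]
Taking $N\leq R^2+1$ and $Q=2R$, we see that the operator norm of $C$ satisfies $\|C\|_{\mathrm{op}}^2\ll R^2$. The sum of the singular values of $B_\chi$ is at most $(\rank B_\chi)^{1/2}\|B_\chi\|_{\mathrm{HS}}$, so
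\[
|\operatorname{tr}(C^*B_\chi)|^2\leq\|C\|_{\mathrm{op}}^2\cdot\rank B_\chi\cdot\|B_\chi\|_{\mathrm{HS}}^2 .
\]
We conclude that
\[
\rank A_\chi\geq\rank B_\chi\gg\frac{|\cM||\Psi|}{K^{1/4}R^2}\gg\frac{R^2}{K^{1/4}(\log p)^2}.
\]
For large $p$ this implies the proposition.
\end{proof}

\section{Taking norms}\label{sec:norm}

We now compare Propositions \ref{prop:modp} and \ref{prop:rank}. Let $s=\lceil R^2/K\rceil=\lceil p^\delta K\rceil$. The Galois orbits in $\cX$ are the sets $\cX_d$ of characters of exact order $d$, where $d>1$ divides $(p-1)/2$. The rank of $A_\chi$ over $\C$ is constant on each orbit. We call $d$ \emph{good} if $|\cX_d|\geq p/K$ and $\rank A_\chi\geq s$ for $\chi\in\cX_d$.

\begin{proposition}\label{prop:norm}
Suppose that $d$ is good. Then the number of $\chi\in\cX_d$ such that $e_p(k_\chi)<p^\delta$ is at most
\[
\Big(\frac34+\frac{19\delta}{8}+7\eta\Big)|\cX_d| .
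\]
\end{proposition}

\begin{proof}
Choose a set $I$ of $s$ rows and a set $J$ of $s$ columns such that the corresponding minor $\Delta(\chi)$ of $6A_\chi$ is non-zero for one $\chi\in\cX_d$. As $\chi$ runs over $\cX_d$, the numbers $\Delta(\chi)\in\Z[\zeta_d]$ run over the conjugates of this minor under $\operatorname{Gal}(\Q(\zeta_d)/\Q)$. Hence $\mathcal{N}=\prod_{\chi\in\cX_d}\Delta(\chi)$ is a non-zero rational integer.

Let $b$ be the number to be bounded. The prime $p$ is unramified in $\Q(\zeta_d)$, so it is a uniformizer of the localisation of $\Z[\zeta_d]$ at $\p$. By Proposition \ref{prop:modp} and the theory of elementary divisors, $\Delta(\chi)$ has valuation at least $s-e_p(k_\chi)-1$ there. It follows that
\begin{equation}\label{eq:lower}
\log|\mathcal{N}|\geq b(s-p^\delta-1)\log p=(1-o(1))\,bs\log p .
\end{equation}

On the other hand, Hadamard's inequality and the inequality of arithmetic and geometric means give
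\[
\mathcal{N}^2\leq\prod_{\chi\in\cX_d}\prod_{m\in I}\sum_{n\in J}|6A_\chi(m,n)|^2
\leq\Big(\frac1{s|\cX_d|}\sum_{m\in I,\,n\in J}\ \sum_{\chi\in\cX}|6A_\chi(m,n)|^2\Big)^{s|\cX_d|}.
\]
By Lemma \ref{lem:size}, the bound $|\cX_d|\geq p/K$ and \eqref{eq:W}, the quantity in parentheses is
\[
\ll p^\eps sKW^3\ll p^{3/2+19\delta/4+25\eta/2+\eps}.
\]
Comparison with \eqref{eq:lower} gives $b\leq(\frac34+\frac{19\delta}8+\frac{25\eta}{4}+o(1))|\cX_d|$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
There are $O(p^\eps)$ orbits in $\cX$, so those of cardinality less than $p/K$ together contain $o(p)$ characters. By Proposition \ref{prop:rank}, all but $o(p)$ of the elements of $\cX$ therefore have good order. Summing Proposition \ref{prop:norm} over the good $d$, we find that the proportion of $\chi\in\cX$ with $e_p(k_\chi)<p^\delta$ is at most $\frac34+\frac{19\delta}8+7\eta+o(1)$. Since $\eta$ may be taken arbitrarily small, the theorem follows.
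\end{proof}

\section{Large image and Hida families}\label{sec:image}

The remaining results follow from Theorem \ref{thmA} and a standard analysis of small images.

\begin{lemma}\label{lem:image}
Let $p\geq7$. For all but at most 10 of the even weights $4\leq k\leq p-1$, the following holds: if $f\in\cB_k$ is ordinary, then either $\rhobar_f\cong1\oplus\overline{\omega}^{k-1}$ or the image of $\rhobar_f$ contains a conjugate of $\SL_2(\F_p)$. Here $\overline{\omega}$ denotes the mod $p$ cyclotomic character.
\end{lemma}

\begin{proof}
By a theorem of Deligne \cite[Theorem 2.5]{Edi92}, the restriction of $\rhobar_f$ to an inertia group $I_p$ has semisimplification $1\oplus\overline{\omega}^{k-1}$. A character of $G_\Q$ with values in $\Fbar^\times$ which is unramified outside $p$ is a power of $\overline{\omega}$. Hence $\rhobar_f\cong1\oplus\overline{\omega}^{k-1}$ if $\rhobar_f$ is reducible.

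Suppose that $\rhobar_f$ is irreducible and that its image contains no conjugate of $\SL_2(\F_p)$. By Dickson's classification \cite[Theorem 2.47]{DDT97}, its projective image has order prime to $p$, and is dihedral or isomorphic to $A_4$, $S_4$ or $A_5$. The projective image of $I_p$ is then cyclic, of the same order $n$ as $\overline{\omega}^{k-1}$. In the last three cases $n\leq5$. In the dihedral case, the quadratic field cut out by the rotation subgroup is unramified outside $p$, hence ramified at $p$. The cyclic image of $I_p$ thus contains a reflection, and $n=2$. There are at most 10 powers of $\overline{\omega}$ of order at most 5.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\delta<\delta'<2/19$. By Theorem \ref{thmA} and Lemma \ref{lem:image}, a proportion at least $(2-19\delta')/8-o(1)$ of the weights give rise to at least $p^{\delta'}-1\geq p^\delta$ representations with large image. Letting $\delta'$ tend to $\delta$ proves the first assertion. Representations coming from different weights in our range have different determinants, so the second assertion follows on taking $\delta$ close to $2/19$.
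\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
By \cite{Hid86}, the ordinary $p$-stabilisation of an ordinary form $f\in\cB_k$ is a specialisation of a cuspidal Hida family of tame level 1. This family lies over the component of weight space determined by $k$ modulo $p-1$, and its residual representation is $\rhobar_f$. The residual representation of a family with complex multiplication has solvable image. The corollary therefore follows from Theorem \ref{thmB}.
\end{proof}

\end{document}
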